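# Minimal Time Headway of Vehicle Platoons under Random Delays and Losses: An Exact Limit for All Controllers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest time headway at which a vehicle platoon with randomly delayed and lost messages can be made mean-square string stable. The infimum is taken over all causal controllers. For every communication topology with stationary links and independent, identically distributed transmitters, it equals the average time $\mu$ per vehicle that information needs to travel down the platoon. For a headway $h<\mu$, the best achievable gain with $N$ followers is of order $(\mu-h)^2N$. In a predecessor-following platoon with on-board sensors, $\mu$ is the mean of the age of information truncated at the actuator delay, and identical linear controllers attain every larger headway.

## 1. Introduction

Vehicles in a platoon usually keep a gap that grows with speed. The proportionality constant $h$, called the time headway, limits road capacity. It cannot be reduced at will, because disturbances may then grow along the platoon [19]. Their uniform boundedness is known as string stability; see [7] for a survey. Wireless communication permits shorter headways, but its messages are delayed and lost at random. A basic question is how small $h$ can be for a given network.

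One line of work fixes a control law and computes the headway that it needs. This is done without communication in [10], with ideal communication in [4], and with constant latency in [11, 21]. Another lets each vehicle reproduce a delayed trajectory of its predecessor [3, 15]. By a thought experiment of this kind, the authors of [13] suggest that the smallest headway under a constant communication delay is the delay itself.

For random links, the expected trajectories are analyzed in [1, 20], and means and covariances in [18]. Sufficient conditions for string stability in expectation are given for packet losses in [12] and for independent random delays in [2]. These results concern particular controller structures, and they do not tell whether another controller would do better. The closest general limitation is due to Middleton and Braslavsky [14], who give conditions on the headway and the communication range under which linear time-invariant controllers are string unstable. Nonlinear controllers are covered in [6] for constant spacing. To our knowledge, the minimal headway over all controllers has not been determined for random links, even for independent packet losses between neighbors.

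In this paper, we solve this problem. There are three main results.

1. The minimal headway equals the time constant $\mu$ of information propagation, and below $\mu$ we find the optimal gain up to a universal factor (Theorem 4.4). Controllers may be nonlinear and heterogeneous. Links may have any range and direction, and need not be Markovian.
2. For predecessor following with on-board sensors, the minimal headway is $E\min\{\Delta,\phi\}$, where $\Delta$ is the age of information [9] and $\phi$ is the actuator delay. Every larger headway is attained by a retuned form of the usual cooperative cruise controller (Theorem 5.3 and Corollary 5.4).
3. The expected trajectories can be string stable at headways where no controller is mean-square string stable (Corollary 5.5).

The lower bound compares two speeds. The spacing policy asks a maneuver to advance by one vehicle every $h$ seconds, whereas news of it needs $\mu$ seconds per vehicle. We define $\mu$ by the subadditivity argument of first-passage percolation [8]. The general upper bound builds on the delayed trajectories of [3, 15]. The predecessor-following design uses the architecture of [17], the sensor fallback of [16], and the familiar splitting of a random channel into its mean and a fluctuation [5].

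Section 2 formulates the problem. Sections 3 and 4 prove the lower and upper bounds. Section 5 treats predecessor following, and Section 6 evaluates the limit for several networks.

#### Notation

All signals vanish for $t<0$, and $\|f\|$ is the norm of $L^2(\mathbb R)$. For a random signal, $\|f\|_E:=(E\|f\|^2)^{1/2}$. A transfer function and its causal convolution operator have the same symbol, so $f/s$ is the antiderivative of $f$. We write $\|\cdot\|_\infty$ for the $H^\infty$ norm, $\mathrm j$ for the imaginary unit, and $x_+:=\max\{x,0\}$. The letter $C$ denotes constants that do not depend on the platoon length, the vehicle index, or the inputs.

## 2. Problem Statement

Consider a leader $0$ and followers $1,\dots,N$ with dynamics

$$
\dot q_i=v_i,\qquad \dot v_i=a_i,\qquad \tau\dot a_i(t)+a_i(t)=u_i(t-\phi), \tag{2.1}
$$

where $\tau,\phi\ge0$. The variables are deviations from a steady motion with correct gaps. The leader's command $u_0\in L^2$ is deterministic and unknown to the followers. For $h\ge0$, the spacing errors are

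$$
e_i:=q_{i-1}-q_i-hv_i. \tag{2.2}
$$

Define

$$
Z(s):=\frac{e^{-\phi s}}{1+\tau s},\qquad G(s):=\frac{Z(s)}{s^2},\qquad H(s):=\frac1{1+hs},\qquad \theta:=\phi+\tau .
$$

Then $q_i=Gu_i$. The operators $Z$ and $H$ are convolutions with probability measures on $[0,\infty)$ whose means are $\theta$ and $h$.

For integers $m\ne n$, let $\psi_{m,n}(t)\in[t,\infty]$ be the first time at which vehicle $n$ receives a message sent by vehicle $m$ at time $t$ or later. This random function is nondecreasing and left-continuous, and $\psi_{m,n}\equiv\infty$ for an absent link. It describes sampling, delays, losses, and reordering at once. Messages are time-stamped and have unrestricted content. The functions $\psi_{m,n}$ do not depend on the control.

We say that the platoon has *sensing* if each follower also measures the state of its predecessor. A command appears in the state after the time $\phi$. With sensing, we therefore set

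$$
\bar\psi_{m,m+1}(t):=\min\{\psi_{m,m+1}(t),\,t+\phi\},
$$

and in all other cases $\bar\psi_{m,n}:=\psi_{m,n}$. For $m<n$, define the passage times

$$
\Psi_{m,n}(t):=\min\ \bar\psi_{i_{k-1},i_k}\circ\cdots\circ\bar\psi_{i_0,i_1}(t),\qquad D_n:=\Psi_{0,n}(0), \tag{2.3}
$$

where the minimum is over all sequences $m=i_0,\dots,i_k=n$ of distinct vehicles in $\{m,\dots,n\}$. By monotonicity, visiting a vehicle twice never shortens a route.

**Assumption 2.1 (Stationary links).**

- A1) The families $(\psi_{m,m+k})_{k\neq0}$, $m\in\mathbb Z$, are independent and identically distributed.
- A2) The law of $(\psi_{m,m+k}(\cdot+t)-t)_{k\ne0}$ does not depend on $t$.
- A3) $Ee^{\kappa_0D_1}<\infty$ for some $\kappa_0>0$.

Dependence in time, and among the links of one transmitter, is allowed. Periodic transmissions with a uniformly distributed phase satisfy A2). With sensing, A3) is automatic because $D_1\le\phi$.

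A *strategy* prescribes the messages of all vehicles and the commands of the followers as causal functions of their own data. It may be nonlinear, time-varying, randomized, different for each vehicle, and dependent on $N$. We require that it generate well-defined trajectories, and that $u_0=0$ leave all commands at zero. A follower behaves as it does for $u_0=0$ until some route can have brought it news of $u_0$. Hence every strategy satisfies

$$
u_N(t)=0\qquad\text{for } t<D_N. \tag{2.4}
$$

This is the only property of strategies used in the lower bound. The optimal gain is

$$
\gamma_N(h):=\inf_{\text{strategies}}\ \sup_{u_0\neq0}\ \max_{1\le i\le N}\frac{\|e_i\|_E}{\|u_0\|}.
$$

**Problem 2.2.** Under Assumption 2.1, find the minimal headway

$$
h^*:=\inf\Big\{h\ge0:\ \sup_N\gamma_N(h)<\infty\Big\}.
$$

**Remark 2.3.** A gain bound that is uniform in $N$ is the mean-square version of $L^2$ string stability in [17]. The input $u_0$ may change the cruising speed permanently. A finite gain thus forces the followers to keep the headway $h$, and not a larger one.

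## 3. Lower Bound for Arbitrary Controllers

We first introduce the time constant of the network.

**Lemma 3.1.** *Under Assumption 2.1, the limit*

$$
\mu:=\lim_{n\to\infty}\frac{ED_n}{n}=\inf_{n\ge1}\frac{ED_n}{n} \tag{3.1}
$$

*exists. For every $h'>\mu$, there is $\kappa>0$ such that $\sup_nEe^{\kappa(D_n-h'n)}<\infty$.*

*Proof.* Concatenating routes gives $D_{m+n}\le\Psi_{m,m+n}(D_m)$. Here $D_m$ depends on the transmitters $0,\dots,m-1$, and $\Psi_{m,m+n}$ on the transmitters $m,\dots,m+n-1$. By A1) and A2), the increment $\Psi_{m,m+n}(D_m)-D_m$ is independent of $D_m$ and has the law of $D_n$. Therefore

$$
ED_{m+n}\le ED_m+ED_n,\qquad Ee^{\kappa D_{m+n}}\le Ee^{\kappa D_m}\,Ee^{\kappa D_n}\quad(0\le\kappa\le\kappa_0).
$$

The first inequality and Fekete's lemma give (3.1).

Choose $L$ with $ED_L<h'L$. The function $\kappa\mapsto Ee^{\kappa(D_L-h'L)}$ has a negative derivative at $0$, so it is at most $1$ for some $\kappa\in(0,\kappa_0]$. Split $n$ into blocks of length $L$ and fewer than $L$ single steps. The second inequality yields $Ee^{\kappa(D_n-h'n)}\le(Ee^{\kappa D_1})^L$. ∎

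**Theorem 3.2.** *Under Assumption 2.1, for all $h\ge0$ and $N\ge1$,*

$$
\gamma_N(h)\ge\frac{\big((\mu-h)N-\tau\big)_+^2}{\sqrt{20}\,N}.
$$

*Proof.* We may assume that $t_*:=(\mu-h)N-\tau>0$. Fix a strategy, take $u_0=\mathbf 1_{[0,t_*]}$, and set $p:=u_0/s^2$. The function $p$ is nonnegative, nondecreasing, and convex on $\mathbb R$, with $p(t)=t^2/2$ on $[0,t_*]$. Hence

$$
g(t):=\Big(\int_0^\infty p(t-x)^2\,dx\Big)^{1/2}
$$

is nondecreasing and convex, and $g(t_*)=t_*^{5/2}/\sqrt{20}$.

By (2.2), $q_i=H(q_{i-1}-e_i)$. Iteration gives

$$
H^Nq_0-q_N=\sum_{i=1}^NH^{N-i+1}e_i. \tag{3.2}
$$

The operator $H^NZ$ is convolution with a probability measure of mean $hN+\theta$. Since $q_0=Zp$, Jensen's inequality shows that

$$
(H^Nq_0)(t)\ge p(t-hN-\theta).
$$

By (2.4), $q_N$ vanishes on $(-\infty,D_N+\phi)$. Take the $L^2$ norm of (3.2) on this interval. Since $\|H\|_\infty=1$, we obtain

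$$
g(D_N-hN-\tau)\le\sum_{i=1}^N\|e_i\|.
$$

Now take expectations, and use Jensen's inequality and $ED_N\ge\mu N$. This gives $g(t_*)\le N\max_i\|e_i\|_E$. Division by $\|u_0\|=t_*^{1/2}$ completes the proof. ∎

**Remark 3.3.** The proof applies to every positive multiple of $u_0$, so a restriction to small inputs does not help. It also applies when the controllers know all future delays and losses. For dependent or nonstationary links, the bound holds with $ED_N$ in place of $\mu N$ whenever $ED_N$ is finite.

## 4. Upper Bound for General Networks

Fix $h'>\mu$. Vehicle $n$ will try to replay the leader's command with the delay $h'n$. The next lemma shows that late data can be compensated at a cost that is bounded in $n$.

**Lemma 4.1.** *Let Assumption 2.1 hold without sensing. Each follower $n$ can causally generate a signal $\tilde u_n$ such that $x_n:=\tilde u_n-e^{-h'ns}u_0$ satisfies*

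$$
\|x_n\|_E+\|x_n/s\|_E+\|x_n/s^2\|_E\le C\|u_0\|. \tag{4.1}
$$

*Proof.* Let every message contain the part of $u_0$ known to its sender. Vehicle $n$ then learns $u_0|_{[0,r]}$ at a time $A_n(r)\le\Psi_{0,n}(r)$. Define the lateness

$$
\ell_n(r):=(A_n(r)-r-h'n)_+ .
$$

By A2) and Lemma 3.1, $Ee^{\kappa\ell_n(r)}\le C$ for all $n$ and $r$.

For $\ell\ge0$, consider the pulse

$$
\zeta(x;\ell):=\big(4-6x+\ell(6-12x)\big)\mathbf 1_{[0,1]}(x).
$$

It satisfies $\int\zeta\,dx=1$, $\int x\zeta\,dx=-\ell$, and $|\zeta|\le4+6\ell$. Set

$$
\tilde u_n(t):=u_0(t-h'n)\,\mathbf 1_{\{\ell_n(t-h'n)=0\}}
+\int_{\{r:\,\ell_n(r)>0\}}u_0(r)\,\zeta\big(t-A_n(r);\ell_n(r)\big)\,dr .
$$

The value $u_0(r)$ is used only from the time $A_n(r)$ on, so this law is causal.

A value that arrives on time contributes nothing to $x_n$. A value with lateness $\ell>0$ contributes $u_0(r)$ times the measure $-\delta_0+\zeta(x-\ell;\ell)\,dx$, shifted by $r+h'n$. This measure has zero mass and zero first moment. Its first two antiderivatives therefore vanish outside $[0,\ell+1]$. Both of them, and also $\zeta(x-\ell;\ell)$, are bounded in absolute value by

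$$
\chi(x;\ell):=6(1+\ell)^2\,\mathbf 1_{[0,\ell+1]}(x).
$$

Consequently, $|x_n/s|$, $|x_n/s^2|$, and $|x_n|-|e^{-h'ns}u_0|$ are bounded at time $t$ by

$$
\int_0^\infty\chi\big(x;\ell_n(t-h'n-x)\big)\,|u_0(t-h'n-x)|\,dx .
$$

By Minkowski's integral inequality, the norm $\|\cdot\|_E$ of this signal is at most

$$
\|u_0\|\int_0^\infty\sup_r\big(E\chi(x;\ell_n(r))^2\big)^{1/2}dx\le C\|u_0\|\int_0^\infty e^{-\kappa x/4}dx .
$$

This proves (4.1). ∎

**Proposition 4.2.** *Let Assumption 2.1 hold without sensing. If $h'>\mu$ and $h'\ge h$, then $\gamma_N(h)\le C+2(h'-h)^2N$ for all $N$.*

*Proof.* Put $\delta:=h'-h$ and use the commands

$$
u_n:=\Phi_n\tilde u_n,\qquad \Phi_n(s):=1+\frac{\delta ns}{1+\delta Ns}.
$$

With $\tilde u_0:=u_0$ and $x_0:=0$, this also describes the leader. Note that $\|\Phi_n\|_\infty\le2$ for $n\le N$.

We have $e_n=G(u_{n-1}-(1+hs)u_n)$. By (4.1), the terms containing $x_{n-1}$ and $x_n$ contribute at most $C\|u_0\|$ to $\|e_n\|_E$. The remaining part of $e_n$ is $Ge^{-h'ns}Q_nu_0$, where

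$$
\begin{aligned}
Q_n(s)&:=e^{h's}\Phi_{n-1}(s)-(1+hs)\Phi_n(s)\\
&=(e^{h's}-1-h's)\Phi_n(s)+\delta s\,\frac{\delta(N+n)s+1-e^{h's}}{1+\delta Ns}.
\end{aligned}
$$

On the imaginary axis, $|Q_n(\mathrm j\omega)|\le(h'^2+\delta h'+2\delta^2N)\omega^2$ and $|G(\mathrm j\omega)|\le\omega^{-2}$. The claim follows from Parseval's identity. ∎

These commands are feedforward signals. Each vehicle can add a stabilizing feedback on the difference between its actual and its planned position, which leaves the above trajectories unchanged.

With sensing, the fastest route may include a sensor. The same bound then holds with a slightly larger constant.

**Proposition 4.3.** *Let Assumption 2.1 hold with sensing. If $h'>\mu$ and $h'\ge h$, then $\gamma_N(h)\le C+3(h'-h)^2N$ for all $N$.*

The proof is given in Appendix A. It encodes data in small motions, and its purpose is only to show that Theorem 3.2 cannot be improved. Section 5 needs no such device.

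We can now answer Problem 2.2.

**Theorem 4.4.** *Under Assumption 2.1, with or without sensing,*

$$
h^*=\mu .
$$

*If $h>\mu$, then $\sup_N\gamma_N(h)<\infty$. If $0\le h\le\mu$, then*

$$
\frac{(\mu-h)^2}{\sqrt{20}}\le\liminf_{N\to\infty}\frac{\gamma_N(h)}N\le\limsup_{N\to\infty}\frac{\gamma_N(h)}N\le3(\mu-h)^2 .
$$

*Proof.* The lower bound follows from Theorem 3.2. For the upper bounds, apply Propositions 4.2 and 4.3 with $h'=h$ if $h>\mu$. If $h\le\mu$, first let $N\to\infty$ and then $h'\downarrow\mu$. ∎

## 5. Predecessor Following with Identical Linear Controllers

The strategy of Section 4 relays the leader's history and depends on the position in the platoon. We now show that a conventional controller reaches the limit when only neighbors communicate.

### 5.1. Age of Information

The age of the newest message that vehicle $i$ has from its predecessor is

$$
\Delta_i(t):=t-\sup\{r:\psi_{i-1,i}(r)\le t\}.
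$$

By left-continuity, $\Delta_i(t)\le x$ if and only if $\psi_{i-1,i}(t-x)\le t$. Hence, under A2), $\Delta_i(t)$ has the law of $\psi_{i-1,i}(0)$ for every $t$. Under A1), we write $\Delta$ for a variable with this common law.

If only neighbors are linked, then (2.3) contains a single route, and the argument of Lemma 3.1 gives $ED_n=nED_1$. Thus

$$
\mu=E\Delta\ \text{ without sensing},\qquad \mu=E\min\{\Delta,\phi\}\ \text{ with sensing}. \tag{5.1}
$$

The design rests on the fact that a stationary delay preserves energy on average, whatever its memory.

**Lemma 5.1.** *Let $\Lambda(t)\in[0,\infty)$ be a measurable process whose one-dimensional law does not depend on $t$, and set $M(s):=Ee^{-s\Lambda(0)}$. For a deterministic continuous $z\in L^2$, define $\nu(t):=z(t-\Lambda(t))-(Mz)(t)$. Then*

$$
\|z(\cdot-\Lambda(\cdot))\|_E=\|z\|,\qquad E\nu=0,\qquad \|\nu\|_E^2=\|z\|^2-\|Mz\|^2 .
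$$

*Proof.* By Fubini's theorem,

$$
\int Ez(t-\Lambda(t))^2\,dt=E\int z(t-\Lambda(0))^2\,dt=\|z\|^2.
$$

Moreover, $Ez(t-\Lambda(t))=(Mz)(t)$. The last identity follows by integrating the variance. ∎

### 5.2. Controller Design

We also allow deterministic disturbances $w_i\in L^2$ on the followers. That is, we replace $u_i$ in (2.1) by $y_i:=u_i+w_i$, where $w_0:=0$.

Let $F(s):=1/(1+\eta s)$ with $\eta>0$. Each message of vehicle $i-1$ contains the current value of $Fu_{i-1}$. Vehicle $i$ forms a feedforward signal $z_i$ in one of two modes.

- *Hold mode.* It holds the newest value, so $z_i(t):=(Fu_{i-1})(t-\Delta_i(t))$. We set $\Lambda_i:=\Delta_i$.
- *Fallback mode.* It does the same while $\Delta_i(t)\le\phi$. Otherwise it uses the measured acceleration, $z_i(t):=\big((1+\tau s)Fa_{i-1}\big)(t)$. We set $\Lambda_i:=\min\{\Delta_i,\phi\}$.

The control law is

$$
u_i=kz_i+\frac{\varepsilon^2+2\varepsilon s}{1+hs}\,e_i,\qquad k:=1+c\varepsilon^2 . \tag{5.2}
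$$

It differs from the law of [17] in its feedforward path. The filter is placed at the transmitter, its time constant is $\eta$ instead of $h$, and the gain $k$ slightly exceeds one. This gain supplies the low-frequency damping that offsets the variance of the age.

The sensitivity function $S:=1/(1+(\varepsilon^2+2\varepsilon s)G)$ factors as

$$
S=\frac{S_0}{1+\xi},\qquad S_0:=\frac{s^2}{(s+\varepsilon)^2},\qquad \xi:=\frac{\varepsilon(2s+\varepsilon)(Z-1)}{(s+\varepsilon)^2}. \tag{5.3}
$$

For $\operatorname{Re}s\ge0$, we have $|Z-1|\le\theta|s|$ and $|2s+\varepsilon|\le2|s+\varepsilon|$. Hence

$$
|\xi|\le\frac{2\theta\varepsilon|s|}{|s+\varepsilon|}\le2\theta\varepsilon . \tag{5.4}
$$

Suppose that $4\theta\varepsilon\le1$. Then the characteristic function $(1+\tau s)(s+\varepsilon)^2(1+\xi)$ has no zeros in $\operatorname{Re}s\ge0$, so each vehicle loop is stable. Moreover, $S$, $S/s$, $S/s^2$, and $(1+hs)GS$ belong to $H^\infty$.

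The next estimate balances the mean response against the fluctuation. Set $\rho(\omega):=\min\{1,|\omega|\}$ and $c_0:=\eta^2/(2+2\eta^2)$.

**Proposition 5.2.** *For $h,\eta,\sigma>0$, there exist $c,\varepsilon>0$ with $4\theta\varepsilon\le1$, depending only on $h,\eta,\sigma,\theta$, that have the following property. Let $\Lambda\ge0$ satisfy*

$$
E\Lambda\le h-2\eta,\qquad E\Lambda^2\le\sigma^2, \tag{5.5}
$$

*and define $M(s):=Ee^{-s\Lambda}$ and $T:=H+S(kFM-H)$. Then, at every $s=\mathrm j\omega$,*

$$
|T|^2+k^2\|S\|_\infty^2\,|F|^2(1-|M|^2)\le1-c_0\rho^2 . \tag{5.6}
$$

The proof is given in Appendix B.

**Theorem 5.3.** *Suppose that the links $\psi_{i-1,i}$ are independent and stationary, and that each $\Lambda_i(0)$ satisfies (5.5). Choose $c$ and $\varepsilon$ as in Proposition 5.2. Then there is $\gamma$, independent of $N$, such that the controller (5.2) achieves the following.*

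1. *If all $w_i=0$, then $\|u_i\|_E\le\|u_{i-1}\|_E$ and $\|e_i\|_E\le\gamma\|u_0\|$ for every $i$.*
2. *If $u_0=0$, then $\sum_{i=1}^N\|e_i\|_E^2\le\gamma^2\sum_{i=1}^N\|w_i\|^2$.*

*Proof.* Since $e_i=G(y_{i-1}-(1+hs)y_i)$, the law (5.2) gives

$$
\begin{aligned}
y_i-Hy_{i-1}&=S(kz_i+w_i-Hy_{i-1}),\\
e_i&=-(1+hs)GS\,(kz_i+w_i-Hy_{i-1}).
\end{aligned} \tag{5.7}
$$

In both modes,

$$
z_i(t)=(Fy_{i-1})(t-\Lambda_i(t))+b_i(t),
$$

where $b_i(t)=-(Fw_{i-1})(t-\Lambda_i(t))$ while the message is used, and $b_i(t)=0$ while the sensor is used. The signal $y_{i-1}$ depends only on the preceding links, so it is independent of $\Lambda_i$. We may therefore apply Lemma 5.1 conditionally on $y_{i-1}$. It gives $\|b_i\|_E\le\|w_{i-1}\|$ and, with (5.7),

$$
\|e_i\|_E\le C\big(\|y_{i-1}\|_E+\|w_{i-1}\|+\|w_i\|\big). \tag{5.8}
$$

Let $M_i$ and $T_i$ correspond to $\Lambda_i(0)$, and put $\nu_i(t):=(Fy_{i-1})(t-\Lambda_i(t))-(M_iFy_{i-1})(t)$. Then (5.7) becomes

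$$
y_i=p_i+Sd_i,\qquad p_i:=T_iy_{i-1}+kS\nu_i,\qquad d_i:=w_i+kb_i .
$$

Because $E(\nu_i\mid y_{i-1})=0$, the two terms of $p_i$ are orthogonal in mean square. We regard $\rho$ as a Fourier multiplier. Lemma 5.1, Parseval's identity, and (5.6) yield

$$
\|p_i\|_E^2\le\|y_{i-1}\|_E^2-c_0\|\rho y_{i-1}\|_E^2 . \tag{5.9}
$$

If all $w_i=0$, then $u_i=y_i=p_i$. Thus (5.8) and (5.9) prove the first assertion.

Now let $u_0=0$. Since $S/s\in H^\infty$, induction shows that $\|y_i/s\|_E<\infty$. The bound $1-|M_i|^2\le\min\{1,\sigma^2\omega^2\}$ gives $\|\nu_i\|_E\le C\|\rho y_{i-1}\|_E$. Using orthogonality and $|T_i|^2\le1-c_0\rho^2$, we find

$$
\|p_i/s\|_E^2\le\|y_{i-1}/s\|_E^2-c_0\|\rho y_{i-1}/s\|_E^2+C_1\|\rho y_{i-1}\|_E^2 \tag{5.10}
$$

for some $C_1>0$. Define

$$
V(f):=\|f\|_E^2+\beta\|f/s\|_E^2,\qquad \beta:=\min\{1/2,\ c_0/(2C_1)\}.
$$

Since $\rho^2+\rho^2/\omega^2\ge1$, inequalities (5.9) and (5.10) imply

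$$
V(p_i)\le V(y_{i-1})-\beta c_0\|y_{i-1}\|_E^2 .
$$

The function $(1+\beta/\omega^2)|S(\mathrm j\omega)|$ is bounded, and $\|p_i\|_E\le\|y_{i-1}\|_E$. Hence

$$
\begin{aligned}
V(y_i)&\le V(p_i)+C\|y_{i-1}\|_E\|d_i\|_E+C\|d_i\|_E^2\\
&\le V(y_{i-1})-\tfrac12\beta c_0\|y_{i-1}\|_E^2+C\|d_i\|_E^2 .
\end{aligned}
$$

Summing from $V(y_0)=0$ gives $\sum_{i=0}^{N-1}\|y_i\|_E^2\le C\sum_{i=1}^N\|w_i\|^2$. The second assertion now follows from (5.8). ∎

The gains depend on the links only through the two bounds in (5.5). In particular, the links may have different laws, and no model of their memory is needed.

**Corollary 5.4.** *Let Assumption 2.1 hold with sensing, and suppose that only neighbors are linked. Then*

$$
h^*=E\min\{\Delta,\phi\}.
$$

*For every $h>h^*$, identical controllers (5.2) in fallback mode satisfy both assertions of Theorem 5.3. If $E\Delta^2<\infty$, hold mode suffices for every $h>E\Delta$.*

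*Proof.* The formula follows from Theorem 4.4 and (5.1). For the rest, apply Theorem 5.3 with $\eta=(h-E\Lambda_1(0))/2$. ∎

### 5.3. Comparison with Expected Trajectories

**Corollary 5.5.** *In the setting of Corollary 5.4, let $\operatorname{ess\,inf}\Delta<h<h^*$. There exist identical linear controllers such that $\|Ee_i\|\le C\|u_0\|$ for all $i$. Nevertheless, the mean-square gain of every strategy grows at least linearly in $N$.*

*Proof.* Choose $x<h$ with $P(\Delta\le x)>0$, and use (5.2) with $\eta=(h-x)/2$ and

$$
z_i(t):=(Fu_{i-1})(t-\Delta_i(t))\,\frac{\mathbf 1_{\{\Delta_i(t)\le x\}}}{P(\Delta\le x)} .
$$

By independence, $Eu_i=T\,Eu_{i-1}$, where $T$ corresponds to $M(s)=E(e^{-s\Delta}\mid\Delta\le x)$. Proposition 5.2 with $\sigma=h$ provides gains such that $\|T\|_\infty\le1$. Taking expectations in (5.7) proves the first claim. The second is Theorem 3.2. ∎

String stability of the expected trajectories therefore does not by itself certify a headway.

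## 6. Numerical Example

Suppose that each vehicle transmits to its follower with period $T_b$, an independent uniform phase, and latency $d$. Losses follow a stationary two-state Markov chain with loss rate $p_L$ and mean burst length $b_L$. Then $\Delta$ has the law of $d+T_b(U+K)$, where $U$ is uniform on $[0,1]$, $K$ is independent of $U$, and

$$
P(K\ge n)=p_L(1-1/b_L)^{n-1}\qquad(n\ge1).
$$

In particular, $E\Delta=d+T_b(\tfrac12+p_Lb_L)$. For $T_b=0.1$ s, $d=0.02$ s, and $\phi=0.2$ s, formula (5.1) gives the following minimal headways.

| Channel | Without sensing | With sensing |
|---|---|---|
| No losses | 0.070 s | 0.070 s |
| Independent losses, $p_L=0.2$ | 0.095 s | 0.091 s |
| Bursts, $p_L=0.2$, $b_L=5$ | 0.170 s | 0.095 s |

For all three channels, the expected trajectories can be made string stable at every $h>0.02$ s.

Next, take period $0.2$ s and independent delays that are uniform on $[0,0.18]$ s. Then $E\Delta=0.19$ s, and hold mode works for every larger headway. For comparison, the sufficient condition in [2] fails for this delay law at $h=0.6$ s. That example uses fixed gains, drag, and event-triggered transmissions at most $0.2$ s apart.

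Finally, let each message reach the next $r$ vehicles, without sensing. For continuous transmission with a constant delay $d$, we have $D_n=d\lceil n/r\rceil$, so $h^*=d/r$. The case $r=1$ confirms the suggestion in [13].

For instantaneous broadcasts at independent Poisson times of rate $\lambda$, the informed vehicles form an interval. A broadcast by one of its last $r$ members extends it by $1,\dots,r$ vehicles, respectively. After the first broadcast, the interval thus grows at the mean rate $\lambda r(r+1)/2$, and

$$
h^*=\frac{2}{\lambda r(r+1)}.
$$

## 7. Concluding Remarks

We identified the minimal time headway of a platoon with the time constant of its information flow. For predecessor following, delays, losses, and sampling affect this limit only through the mean of the truncated age of information.

The boundary value $h=\mu$ is not decided here: Theorem 4.4 gives only $\gamma_N(\mu)=o(N)$. Our feedback gains become small as $h$ approaches $\mu$, so recovery from disturbances is slow near the limit. The trade-off with settling time remains to be studied, as do measurement noise, saturation, and vehicles with different dynamics.

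## Appendix A. Proof of Proposition 4.3

For $\lambda>0$, let $D_n^\lambda$ be the passage time obtained by replacing $\phi$ with $\phi+2\lambda$ in $\bar\psi$. We first show that this slower network has a time constant below $h'$ when $\lambda$ is small.

A monotone function has at most countably many discontinuities. By A2) and Fubini's theorem, each $\psi_{m,n}$ is therefore almost surely continuous at any given time. Along a route of distinct vehicles, the arrival time at a vehicle is independent of that vehicle's outgoing links. Induction along each of the finitely many routes gives $D_L^\lambda\downarrow D_L$ almost surely as $\lambda\downarrow0$.

Choose $L$ with $ED_L<h'L$. Since $D_L^\lambda\le L(\phi+2\lambda)$, we can fix $\lambda$ with $ED_L^\lambda<h'L$. By (3.1), the slower network has a time constant below $h'$. It remains to make each sensor act as a data link with delay at most $\phi+2\lambda$.

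From its sensor, vehicle $i+1$ recovers the past of $u_i(t-\phi)=\tau\dot a_i(t)+a_i(t)$. For $i=0$, this already reveals $u_0$.

For $i\ge1$, a message is a pair $(r,u_0\mathbf 1_{[0,r]})$ in the Polish space $[0,\infty)\times L^2$. On the pairs whose second component is nonzero, there is a Borel injection $\iota$ into $(0,\infty)$ with

$$
\iota(r,u_0\mathbf 1_{[0,r]})\le\|u_0\mathbf 1_{[0,r]}\|.
$$

Indeed, for each integer $l$, embed the pairs with norm in $[2^l,2^{l+1})$ into the interval $[2^{l-1},2^l)$. We assign the code $0$ to a zero or empty history. Such a history need not be forwarded, because it contributes nothing to $\tilde u_n$ in Lemma 4.1.

Choose a continuous function $f$ on $[0,\lambda]$ with

$$
f(0)=1,\qquad f(\lambda)=0,\qquad \int_0^\lambda f\,dt=\int_0^\lambda tf\,dt=0,
$$

and extend it by zero. Let $\iota_{i,m}$ be the code of the history known to follower $i$ at time $m\lambda$. We use the commands

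$$
u_i:=B\,\Phi_i\tilde u_i+\sum_{m\ge0}2^{-m}\iota_{i,m}f(\cdot-m\lambda),\qquad B(s):=\frac{1+2s}{(1+s)^2}.
$$

The first term is continuous because $B$ is strictly proper. Hence the jump of $u_i$ at $m\lambda$ equals $2^{-m}\iota_{i,m}$, and vehicle $i+1$ decodes it by the time $(m+1)\lambda+\phi$. Every nonzero history is thus forwarded within $\phi+2\lambda$, and Lemma 4.1 applies to the slower network.

Finally, we bound the effect of the two modifications on the estimate in Proposition 4.2. The pulses have total amplitude at most $2\|u_0\|$, and $f/s$ and $f/s^2$ have compact support. They add at most $C\|u_0\|$ to each error. The filter $B$ multiplies the previous errors, and $\|B\|_\infty=2/\sqrt3$. It also adds to $e_1$ the term

$$
G(1-B)u_0=\frac{Z}{(1+s)^2}u_0,
$$

whose norm is at most $\|u_0\|$. Since $4/\sqrt3<3$, the proposition follows. ∎

## Appendix B. Proof of Proposition 5.2

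Assume throughout that $\varepsilon\le1$, $4\theta\varepsilon\le1$, and $c\varepsilon\le1$. All constants, including those in $O(\cdot)$, depend only on $h,\eta,\sigma,\theta$. For $s=\mathrm j\omega$, put

$$
x:=\omega/\varepsilon,\qquad b:=(1+x^2)^{-1/2},\qquad X:=FM,\qquad Y:=H-X .
$$

Then $T=X+W$, where $W:=(1-S)Y+c\varepsilon^2SX$. If $J$ denotes the left-hand side of (5.6), then

$$
J-|F|^2=(k^2\|S\|_\infty^2-1)|F|^2(1-|M|^2)+2\operatorname{Re}(\bar XW)+|W|^2 . \tag{B.1}
$$

Since $1-|F|^2\ge2c_0\rho^2$, it suffices to find $c$ such that (B.1) is at most $C\varepsilon\rho^2$ for all small $\varepsilon$.

By (5.3) and (5.4), $k^2\|S\|_\infty^2\le1+C\varepsilon$. Moreover,

$$
1-|M|^2\le\min\{1,\ E|e^{-s\Lambda}-1|^2\}\le\min\{1,\sigma^2\omega^2\}.
$$

The first term of (B.1) is therefore at most $C\varepsilon\rho^2$. From (5.3) and (5.4), we also have

$$
|1-S_0|\le2b,\qquad |S-S_0|\le4\theta|\omega|b\,|S_0|,\qquad |\omega|b\le\varepsilon . \tag{B.2}
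$$

If $|\omega|\ge1$, then $b\le\varepsilon$. Hence $|W|\le C\varepsilon$, and the required bound holds.

Let $|\omega|\le1$ from now on. By (5.5), $M=1-sE\Lambda+O(\omega^2)$. With $\delta:=h-\eta-E\Lambda\in[\eta,h]$, it follows that

$$
Y=O(|\omega|),\qquad \bar XY=-\delta s+O(\omega^2),\qquad |X|^2=1+O(\omega^2).
$$

Direct computation gives

$$
\operatorname{Im}S_0=2x^3b^4,\qquad \varepsilon^2\operatorname{Re}S_0=\omega^2(x^2-1)b^4,\qquad \varepsilon^2|S_0|=\omega^2b^2 .
$$

Combining these relations with (B.2), we obtain

$$
\begin{aligned}
2\operatorname{Re}\big(\bar XY(1-S)\big)&=-2\delta\omega\operatorname{Im}S_0+O(\omega^2b)=-\frac{4\delta}{\varepsilon}\,\omega^2x^2b^4+O(\omega^2b),\\
2c\varepsilon^2|X|^2\operatorname{Re}S&=2c\,\omega^2(x^2-1)b^4+O(c\varepsilon\omega^2),\\
|W|^2&=O(\omega^2b)+O(c\varepsilon\omega^2).
\end{aligned}
$$

Hence there is $C_2>0$, independent of $c$ and $\varepsilon$, such that

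$$
2\operatorname{Re}(\bar XW)+|W|^2\le\omega^2\big(R(x)+C_2c\varepsilon\big),
$$

where

$$
R(x):=C_2b-\frac{4\eta}{\varepsilon}x^2b^4+2c(x^2-1)b^4 .
$$

Fix $c:=2C_2$, and require $\varepsilon\le\eta/c$. If $|x|\le1/2$, then $(1-x^2)b^4\ge12/25$, so

$$
R(x)\le C_2-\tfrac{48}{25}C_2<0 .
$$

If $|x|\ge1/2$, then $x^2b^2\ge1/5$. Since $2c\le2\eta/\varepsilon$, we get

$$
R(x)\le C_2b-\frac{2\eta}{5\varepsilon}b^2\le\frac{5C_2^2}{8\eta}\,\varepsilon .
$$

Thus (B.1) is at most $C\varepsilon\rho^2$ at every frequency. Choosing $\varepsilon$ so small that $C\varepsilon\le c_0$ proves (5.6). ∎
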